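\documentclass[11pt,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Extremal Sobolev homeomorphisms with gradients of low rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a bounded open set $\Om\subset\R^n$ and $2\le m\le n$, we construct a homeomorphism $f$ that is the gradient of a convex function, fixes $\partial\Om$, has $\rank Df=m-1$ a.e., and for which $1/|Df|$ has exactly the Beta$(m,n-m+1)$ distribution. Among all Sobolev gradients of convex functions with these boundary values and rank less than $m$, this single map minimizes every rearrangement-invariant norm of the derivative. In particular, the least value of $\sup_t t^m|\{|Df|>t\}|$ is $\binom nm|\Om|$. We also reach the endpoint integrability in the bi-Sobolev version of the problem.
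\end{abstract}

\section{Introduction}

Let $\Om\subset\R^n$ be non-empty, open and bounded, and let $2\le m\le n$. Denote by $\cA_m$ the class of maps $f\in W^{1,1}_{\rm loc}(\R^n,\R^n)$ that are gradients of convex functions, equal the identity outside $\Om$, and satisfy $\rank Df<m$ a.e.\ in $\Om$. We determine how small $Df$ can be in this class, and show that a homeomorphism is optimal.

Sobolev homeomorphisms with zero Jacobian were found by Hencl \cite{He}, and \v{C}ern\'y \cite{Ce11,Ce15} refined the integrability and treated minors of lower order. Liu and Mal\'y \cite{LM} gave strictly convex examples with Hessian of rank less than $m$ in $W^{2,p}$, $p<m$; see also \cite{LMP}. Using the staircase laminates of \cite{Fa}, Faraco, Mora-Corral and Oliva \cite[Theorem 1]{FMO} built a bi-H\"older homeomorphism in $\cA_m$ with $Df$ in the weak space $L^{m,w}$, and showed that the exponent $m$ is sharp. Oliva \cite{Ol} prescribed the ranks of both $Df$ and $Df^{-1}$, with every integrability exponent below the critical one. A general framework for weak $L^p$ bounds via staircases is given in \cite{KMSX}.

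These results identify the critical exponent. We identify the optimal distribution function. Put $G_m(t)=1$ for $t\le1$ and
\[
G_m(t)=\sum_{k=m}^n\binom nk t^{-k}\Big(1-\frac1t\Big)^{n-k},\qquad t\ge1 .
\]
This is the probability that the $m$-th smallest of $n$ independent uniform variables in $[0,1]$ is less than $1/t$. Hence $t^mG_m(t)\le\binom nm$, with equality in the limit $t\to\infty$. By a \emph{modulus} we mean a nondecreasing $\omega:(0,\infty)\to(0,\infty)$ with $\omega(r)/r\to\infty$ as $r\to0$, and we set $\|g\|_\omega=\sup|g|+\sup_{x\ne y}|g(x)-g(y)|/\omega(|x-y|)$. Matrices carry the operator norm.

\begin{thm}\label{th:exact}
Let $2\le m\le n$, $\delta>0$, and let $\omega$ be a modulus. There is $f_*\in\cA_m$ such that:
\begin{enumerate}[i)]
\item $f_*$ is a homeomorphism of $\R^n$, with $f_*(\Om)=\Om$, and the gradient of a strictly convex function.
\item $\|f_*-\id\|_\omega+\|f_*^{-1}-\id\|_\omega<\delta$.
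\item A.e.\ in $\Om$, $Df_*$ is a positive multiple of an orthogonal projection of rank $m-1$.
\item $|\{x\in\Om:|Df_*(x)|>t\}|=G_m(t)\,|\Om|$ for all $t>0$.
\end{enumerate}
\end{thm}

The choice $\omega(r)=r^\alpha$ recovers \cite[Theorem 1]{FMO}. No map in $\cA_m$, injective or not, does better than $f_*$.

\begin{thm}\label{th:sharp}
Every $f\in\cA_m$ satisfies, for all $t\ge0$,
\begin{equation}\label{eq:main}
\int_\Om(|Df|-t)_+\ \ge\ \int_\Om\Big(\frac{\dv f}{m-1}-t\Big)_+\ \ge\ |\Om|\int_t^\infty G_m(s)\,ds ,
\end{equation}
and both inequalities are equalities for $f_*$. Consequently, $f_*$ minimizes in $\cA_m$ the integral $\int_\Om\phi(|Df|)$ for every nondecreasing convex $\phi$, and every rearrangement-invariant Banach function norm of $|Df|$. Moreover,
\begin{equation}\label{eq:constants}
\min_{\cA_m}\ \sup_{t>0}t^m|\Om\cap\{|Df|>t\}|=\binom nm|\Om|,\qquad
\min_{\cA_m}\int_\Om|Df|^p=|\Om|\prod_{k=m}^n\frac{k}{k-p}
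\end{equation}
for $1\le p<m$.
\end{thm}

Our third result is the endpoint of \cite[Theorem 1]{Ol}, for all pairs of ranks considered there.

\begin{thm}\label{th:bi}
Let $1\le m_1,m_2\le n-2$, $p_1=\min\{m_1+1,n-m_2\}$ and $p_2=\min\{m_2+1,n-m_1\}$. Given $\ve,\delta>0$ and a modulus $\omega$, there is a map $f$, equal to the identity outside $\Om$ and with properties i) and ii) above, such that $f,f^{-1}\in W^{1,1}_{\rm loc}$, $\rank Df=m_1$ and $\rank Df^{-1}=m_2$ a.e.\ in $\Om$, and for all $t>0$
\[
|\Om\cap\{|Df|>t\}|\le(1+\ve)G_{p_1}(t)|\Om|,\qquad |\Om\cap\{|Df^{-1}|>t\}|\le(1+\ve)G_{p_2}(t)|\Om| .
\]
In particular, $Df\in L^{p_1,w}(\Om)$ and $Df^{-1}\in L^{p_2,w}(\Om)$.
\end{thm}

The exponents cannot be raised, by \cite[Theorem 4]{Ol}. If $m_1+m_2\le n-1$, then $f\in\cA_{p_1}$ and $f^{-1}\in\cA_{p_2}$, so by Theorem \ref{th:sharp} both bounds are optimal up to the factor $1+\ve$.

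Theorem \ref{th:sharp} rests on a quasiconvexity inequality for a truncated null Lagrangian. Inequalities of this kind go back to \v{S}ver\'ak \cite{Sv} and to Faraco and Zhong \cite{FZ}. The one needed here does not come from a hyperbolic polynomial, and we prove it with a convexity theorem of Lin \cite{Li}. For $n=2$ the lower bound already follows from \cite{Sv}, and it is closely related to the recent results on the planar Burkholder function in \cite{Gu,Ag}. We do not decide whether the gradient hypothesis in Theorem \ref{th:sharp} can be dropped for $n\ge3$, nor whether $\ve=0$ is possible in Theorem \ref{th:bi}.

Section \ref{s:sketch} explains the construction and Section \ref{s:not} fixes notation. Section \ref{s:limit} deals with the passage to the limit. Section \ref{s:mod} constructs the two modifications that are iterated in Section \ref{s:proof} to prove Theorem \ref{th:exact}. Theorems \ref{th:bi} and \ref{th:sharp} are proved in Sections \ref{s:bi} and \ref{s:sharp}.

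\section{Sketch of the proof}\label{s:sketch}

This section is only motivation. Let the steps of the staircase in \cite{FMO} tend to zero (for continuous laminates, compare \cite{BSV}). The nonzero eigenvalues then share a value $t$ that increases from $1$. Each of them independently drops to $0$ at rate $dt/t$, and the process stops when $m-1$ remain. An eigenvalue survives up to $t$ with probability $1/t$, so the final norm exceeds $t$ with probability $G_m(t)$.

Piecewise affine approximations of laminates produce errors, which later steps cannot undo. To avoid them we use curved layers, invariant under the rotations of an $m$-dimensional subspace. For such functions a certain truncated integrand $\Phi_t$, whose integral controls $|\{|Df|>t\}|$, is exactly conserved. We alternate two operations. The first laminates until the largest eigenvalue has multiplicity at least $m$ on some open set. There the function has additional symmetry, and the second operation raises the largest eigenvalue around a new axis.

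\section{General notation}\label{s:not}

The eigenvalues of a symmetric matrix are $\lambda_1\ge\dots\ge\lambda_n$, and $\sigma_k$ is their $k$-th elementary symmetric function. We write $\Gamma_+$ for the positive semidefinite matrices and $\eta_r$ for a standard even mollifier. Define $P_k$ and $\Theta_m$ by
\[
\det(I-A+\tau A)=\sum_{k=0}^nP_k(A)\,\tau^k,\qquad \Theta_m=\sum_{k\ge m}P_k .
\]
Then
\begin{equation}\label{eq:P}
\sum_kP_k(A)=1,\qquad \sum_kkP_k(A)=\tr A,\qquad P_k(A)=0\ \text{ for }k>\rank A .
\end{equation}
If $0\le A\le I$, then $P_k(A)$ is the probability that exactly $k$ out of $n$ independent events with probabilities $\lambda_i(A)$ occur. In that case $\lambda_1\cdots\lambda_m\le\Theta_m(A)\le1$. Also, $G_m(t)=\Theta_m(I/t)$ for $t\ge1$.

Minors are null Lagrangians: the integral of a minor of $DF$, with $F$ Lipschitz, is unchanged by compactly supported Lipschitz perturbations of $F$. The same is therefore true of $P_k$ and $\Theta_m$.

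A Lipschitz map $f:\R^n\to\R^n$ is \emph{admissible with constant $L$} if $f=\id$ outside $\Om$ and $Df$ is symmetric with $L^{-1}I\le Df\le LI$ a.e. It is then the gradient of a uniformly convex function. Hence it is a bi-Lipschitz homeomorphism, it maps $\Om$ onto $\Om$, and $f^{-1}$ is admissible with the same constant.

\section{Passage to the limit}\label{s:limit}

The strong convergence in the next lemma uses the mollification device of M\"uller and \v{S}ver\'ak \cite{MS}.

\begin{lem}\label{l:limit}
Let $f_0=\id$. Suppose that admissible maps $f_j$ are chosen recursively, and that $f_{j+1}$ can be taken as close to $f_j$ in the supremum norm as we wish, with a constant $L_{j+1}$ independent of this closeness. Then the choices can be made so that $f_j$ converges uniformly to a map $f$ with properties i) and ii) of Theorem \ref{th:exact}, and so that the following holds. If $(Df_j)$ is bounded in $L^{3/2}(\Om)$, then $f\in W^{1,1}_{\rm loc}$ and $Df_j\to Df$ in $L^1(\Om)$; and likewise for the inverses.
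\end{lem}

\begin{proof}
If $g$ is $M$-Lipschitz and $\sup|g|\le s$, then $\|g\|_\omega\le s+\sup_r\min\{Mr,2s\}/\omega(r)$, which tends to $0$ with $s$. Moreover, $\sup|f_{j+1}^{-1}-f_j^{-1}|\le L_j\sup|f_{j+1}-f_j|$. Given $f_j$, take $r_j\in(0,2^{-j})$ such that $\|Df_j*\eta_{r_j}-Df_j\|_{L^1(\Om)}<2^{-j}$, and such that the same holds for $f_j^{-1}$. Then choose $f_{j+1}$ with
\[
\|f_{j+1}-f_j\|_\omega+\|f_{j+1}^{-1}-f_j^{-1}\|_\omega<2^{-j-1}\min\{\delta,r_0,\dots,r_j\}.
\]
The uniform limits of $f_j$ and $f_j^{-1}$ are inverse to each other and satisfy ii). The limit $f$ is the gradient of a convex function, which is strictly convex because $f$ is injective.

Under the $L^{3/2}$ bound, $f\in W^{1,3/2}_{\rm loc}$. Since $\sup|f-f_j|\le2^{-j}r_j$, we have $|D(f-f_j)*\eta_{r_j}|\le C2^{-j}$. Hence
\[
\|Df_j-Df\|_{L^1(\Om)}\le C2^{-j}+\|Df*\eta_{r_j}-Df\|_{L^1(\Om)}\to0 .
\]
The inverses are treated in the same way.
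\end{proof}

\section{Construction of the modifications}\label{s:mod}

Call a polynomial \emph{spherical} if its Hessian is a constant multiple of $I$. Given Euclidean coordinates $x=(x',x'')\in\R^m\times\R^{n-m}$, with any origin, put $N=n-m+1$ and
\[
z(x)=(\rho,x'')=\big(|x|^2/2,\,x''\big)\in\R^N .
\]
The map $z$ is a submersion on $\{x'\ne0\}$, and its fibres are the orbits of the rotations of $x'$. Affine functions of $z$ are spherical polynomials of $x$. If $u=a+V\circ z$, with $a$ affine and $V\in C^{1,1}_{\rm loc}$, then
\begin{equation}\label{eq:hess}
D^2u=\Lambda I+Dz^T(D^2V\circ z)\,Dz,\qquad \nabla_{x'}(u-a)=\Lambda x',\qquad\text{where }\Lambda=V_\rho\circ z .
\end{equation}
The eigenvalues of $D^2u$ depend only on $z$. Since $\rank Dz\le n-m+1$, the conditions $D^2V\le0$ and $D^2u\ge0$ imply
\begin{equation}\label{eq:top}
|D^2u|=\lambda_1(D^2u)=\dots=\lambda_{m-1}(D^2u)=\Lambda .
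\end{equation}

For $t>0$ and $A\in\Gamma_+$, set $\Phi_t(A)=\Theta_m(A/t)$ if $|A|<t$, and $\Phi_t(A)=1$ if $|A|\ge t$. Thus $0\le\Phi_t\le1$ and $\Phi_t(I)=G_m(t)$.

\begin{lem}\label{l:cons}
In a bounded open set $U$, let $u=a+V\circ z$ and $\tilde u=a+\tilde V\circ z$, where $V,\tilde V\in C^{1,1}_{\rm loc}$. Assume that $D^2V,D^2\tilde V\le0$, that $D^2u,D^2\tilde u\ge0$, and that $u-\tilde u$ has compact support in $U$. Then $\int_U\Phi_t(D^2u)=\int_U\Phi_t(D^2\tilde u)$ for all $t>0$.
\end{lem}

\begin{proof}
We may assume $a=0$ and $t=1$. Consider the locally Lipschitz map
\[
F=\big((1-\Lambda)_+\,x',\ x''-\nabla_{x''}u\big).
\]
On $\{\Lambda<1\}$ we have $F=x-\nabla u$, so $\det D(F+\tau\nabla u)=\sum_kP_k(D^2u)\tau^k$. Almost everywhere on $\{\Lambda\ge1\}$ the first $m$ rows of $DF$ vanish, so this determinant is divisible by $\tau^m$. By \eqref{eq:top}, the sum of its coefficients of $\tau^0,\dots,\tau^{m-1}$ is therefore $1-\Phi_1(D^2u)$ a.e.\ in $U$. Replacing $u$ by $\tilde u$ changes $F+\tau\nabla u$ only on a compact set, and so preserves the integral of each coefficient.
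\end{proof}

\begin{defn}
Let $u$ be smooth, with $D^2u>0$, in an open set $U\subset\Om$.
\begin{itemize}
\item $u$ is of \emph{type I} in $U$ if, in some Euclidean coordinates, $U=z^{-1}(D)$ for an open set $D\subset\{2\rho>|x''|^2\}$, and $u=a+V\circ z$ with $a$ affine, $V\in C^\infty(D)$ and $D^2V<0$.
\item $u$ is of \emph{type II} in $U$ if $u=q_0-\frac12\sum_{i=1}^{n-m}q_i^2$ for some spherical polynomials $q_i$.
\end{itemize}
A \emph{modification} of $u$ in a compact set $E\subset U$ is a function $\tilde u\in C^{1,1}_{\rm loc}(U)$, equal to $u$ outside $E$, such that:
\begin{enumerate}[(M1)]
\item up to a null set, $E$ is a finite union of disjoint open sets, in each of which $\tilde u$ is of type I or II;
\item $\frac13\lambda_n(D^2u)\,I\le D^2\tilde u\le2|D^2u|\,I$ a.e.\ in $E$;
\item $\int_E\Phi_t(D^2\tilde u)=\int_E\Phi_t(D^2u)$ for all $t>0$.
\end{enumerate}
\end{defn}

In this section and the next, $c>0$ depends only on $n$.

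\begin{lem}\label{l:II}
Let $u$ be of type II in $U$, and let $x_0\in U$. There are Euclidean coordinates centred at $x_0$ and $\ve\in(0,1)$ such that, for all small $r$, $u$ has a modification in $E=\{|x'|^2+\ve^2|x''|^2\le r^2\}$ with
\[
\int_E|D^2\tilde u-D^2u|\ge c\int_E|D^2u| .
\]
\end{lem}

\begin{proof}
Choose the coordinates so that the $n-m$ vectors $\nabla q_1(0),\dots,\nabla q_{n-m}(0)$ lie in $\{x'=0\}$. Then $q_1,\dots,q_{n-m}$ are affine functions of $z$, so $u=a+V\circ z$ with $V$ a concave polynomial. In particular, \eqref{eq:top} holds for functions of type II. By \eqref{eq:hess}, $D^2u(0)$ is block diagonal with first block $\Lambda_0I_m$, where $\Lambda_0=|D^2u(0)|$. Put
\[
\ell=1-\frac{|x'|^2+\ve^2|x''|^2}{r^2}=1-\frac{2\rho-(1-\ve^2)|x''|^2}{r^2},\qquad \tilde u=u-\frac{\Lambda_0r^2}{16}\,\ell_+^2 .
\]
As a function of $z$, $\ell$ is convex, its Hessian is positive definite in the variables $x''$, and $\ell_\rho\ne0$. Hence $\ell^2$ has a positive definite $z$-Hessian where $\ell>0$. So $\tilde u=a+\tilde V\circ z$, with $\tilde V$ concave and $D^2\tilde V<0$ on $\{\ell>0\}$.

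In $E$ we have
\[
D^2\tilde u=D^2u+\frac{\Lambda_0}4\begin{pmatrix}\ell I_m-2\,x'\otimes x'/r^2&0\\0&0\end{pmatrix}+O(\ve\Lambda_0),
\]
uniformly in $r$. The middle term lies between $-\Lambda_0/2$ and $\Lambda_0/4$ and acts only on the first block. Thus (M2) holds if first $\ve$ and then $r$ are small. It follows that $\tilde u$ is of type I in $\{\ell>0,\ x'\ne0\}$, which gives (M1), and Lemma \ref{l:cons} gives (M3).

Finally, \eqref{eq:top} shows that $|D^2\tilde u|=|D^2u|+\Lambda_0\ell/4$ in $E$, and the mean of $\ell$ over $E$ is $2/(n+2)$.
\end{proof}

\begin{lem}\label{l:I}
Let $u$ be of type I in $U=z^{-1}(D)$, and let $z_0\in D$. There are affine coordinates $\zeta=(\zeta_1,\zeta')$ in $\R^N$, centred at $z_0$, with the following property. Let $Q_r=\{|\zeta_1|\le r,\ |\zeta'|\le r\}$. For all small $r$, $u$ has a modification in $E=z^{-1}(Q_r)$ whose pieces of type II form a set $E^{II}$ with
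\[
\int_{E^{II}}|D^2\tilde u|\ge c\int_E\lambda_m(D^2u).
\]
\end{lem}

\begin{proof}
Fix $x_0\in z^{-1}(z_0)$. On $\ker Dz(x_0)$, of dimension $m-1$, the matrix $D^2u(x_0)$ has the eigenvalue $\Lambda_0=\Lambda(x_0)$. On the orthogonal complement it has eigenvalues $\Lambda_0>\mu_1\ge\dots\ge\mu_N>0$, and $\mu_1=\lambda_m(D^2u(x_0))$. Choose $\zeta$ so that the vectors $\nabla(\zeta_i\circ z)(x_0)$ are corresponding orthonormal eigenvectors. By \eqref{eq:hess}, the Taylor polynomial of $V$ of order two at $z_0$ is
\[
V_2=\text{affine}-\tfrac12\sum_i\gamma_i\zeta_i^2,\qquad \gamma_i=\Lambda_0-\mu_i>0 .
\]

We need three auxiliary functions.
\begin{itemize}
\item Let $\theta$ be smooth, equal to $1$ on $Q_{1/2}$, and supported in the interior of $Q_1$.
\item Let $\chi(\zeta')\in[0,1]$ be smooth, supported in $\{|\zeta'|\le1/2\}$, and equal to $1$ exactly on $\{|\zeta'|\le1/4\}$. If $N=1$, let $\chi=1$. As $1-\chi\ge0$ has bounded second derivatives, $|\nabla\chi|^2\le C(1-\chi)$.
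\item Let $h\in C^{1,1}(\R)$ be $1$-periodic with $h(0)=h'(0)=0$, and let $h''$ be a step function with values $\gamma_1$ and $-\mu_1/2$. To obtain it, take $h''$ even and with mean zero. The value $\gamma_1$ is taken on a fraction $\vartheta=\mu_1/(2\Lambda_0-\mu_1)$ of each period.
\end{itemize}
For $\ve>0$ with $1/(2\ve)\in\mathbb N$, define $\tilde u=a+\tilde V\circ z$, where
\[
\tilde V=V+\theta(\zeta/r)\,(V_2-V)+\ve^2r^2\,h\Big(\frac{\zeta_1}{\ve r}\Big)\chi\Big(\frac{\zeta'}r\Big)\mathbf 1_{\{|\zeta_1|\le r/2\}}\in C^{1,1}_{\rm loc}(D).
\]
In $Q_r\setminus Q_{r/2}$ we have $D^2\tilde V=D^2V(z_0)+O(r)<0$. In $Q_{r/2}$,
\[
-D_\zeta^2\tilde V=\begin{pmatrix}\gamma_1-\chi h''&-\ve h'\,\nabla\chi^T\\-\ve h'\,\nabla\chi&\diag(\gamma_2,\dots,\gamma_N)-\ve^2h\,D^2\chi\end{pmatrix}.
\]
The first entry is at least $\gamma_1(1-\chi)$, and the off-diagonal block has squared norm at most $C\ve^2(1-\chi)$. For small $\ve$, the Schur complement shows that this matrix is positive definite wherever $\chi<1$. Where $\chi=1$ it equals $\diag(\gamma_1-h'',\gamma_2,\dots,\gamma_N)$. So it is positive definite except on the cells where $\chi=1$ and $h''=\gamma_1$. On each of those,
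\begin{equation}\label{eq:cell}
\tilde V=\text{affine}-\tfrac12\sum_{i=2}^N\gamma_i\zeta_i^2 .
\end{equation}

In $Q_r$ we have $\tilde V_\rho=\Lambda_0+O(r)$. By \eqref{eq:hess}, the eigenvalues of $D^2\tilde u$ in $E$ are thus within $O(\ve)+O(r)$ of $\Lambda_0$ (repeated $m-1$ times), of a number in $[\mu_1/2,\Lambda_0]$, and of $\mu_2,\dots,\mu_N$. Hence (M2) holds if first $\ve$ and then $r$ are small, and Lemma \ref{l:cons} gives (M3).

Cut $Q_r$ along $\partial Q_{r/2}$, along $\{|\zeta'|=r/4\}$, and along the hyperplanes where $h''$ jumps. Over the cells \eqref{eq:cell}, $\tilde u$ is of type II, because $N-1=n-m$. Over the others it is of type I. This gives (M1).

The cells \eqref{eq:cell} fill a fraction $2^{-1}4^{1-N}\vartheta$ of $Q_r$, and the image of Lebesgue measure under $z$ has a continuous positive density near $z_0$. So $|E^{II}|\ge c\vartheta|E|$ for small $r$. Since $\vartheta\Lambda_0\ge\mu_1/2$, the estimate follows.
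\end{proof}

\section{Proof of Theorem \ref{th:exact}}\label{s:proof}

We construct admissible maps $f_j=\nabla u_j$, each with a finite partition of $\Om$, up to a null set, into open sets where $u_j$ is of type I or II. Let $\Om_j^I$ and $\Om_j^{II}$ be the unions of the pieces of each type. We begin with $u_0=|x|^2/2$, which is of type II in $\Om$.

Suppose $u_j$ is given. In a piece $U$ of type II, the ellipsoids of Lemma \ref{l:II} have a fixed shape at each point and are arbitrarily small. By Vitali's covering theorem \cite[Ch.~IV, \S3]{Sa}, finitely many disjoint ones carry at least half of $\int_U|Df_j|$. In a piece $U=z^{-1}(D)$ of type I, the same theorem, applied in $D$, gives finitely many disjoint sets as in Lemma \ref{l:I} that carry at least half of $\int_U\lambda_m(Df_j)$.

Let $u_{j+1}$ be obtained by modifying $u_j$ in all these sets. What remains of each old piece keeps its type. By (M2), $f_{j+1}$ is admissible with constant $3L_j$. The map $f_{j+1}-f_j$ is $4L_j$-Lipschitz and vanishes outside the interiors of the chosen sets. Each of these sets can be required to have measure as small as we like, so $\sup|f_{j+1}-f_j|$ is as small as we like. We make the choices according to Lemma \ref{l:limit} and call the limit $f_*$. It satisfies i) and ii).

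By construction,
\begin{gather}
\int_\Om|Df_{j+1}-Df_j|\ge c\int_{\Om_j^{II}}|Df_j|,\qquad
\int_{\Om_{j+1}^{II}}|Df_{j+1}|\ge c\int_{\Om_j^I}\lambda_m(Df_j),\label{eq:progress}\\
\int_\Om\Phi_t(Df_j)=G_m(t)|\Om|\qquad\text{for all }t>0 .\label{eq:law}
\end{gather}
From \eqref{eq:law} we get $|\Om\cap\{|Df_j|\ge t\}|\le\binom nm|\Om|t^{-m}$. As $m\ge2$, the sequence $(Df_j)$ is bounded in $L^{3/2}(\Om)$, and so $Df_j\to Df_*$ in $L^1(\Om)$.

The first inequality in \eqref{eq:progress} now gives $\int_{\Om_j^{II}}|Df_j|\to0$, and the second then gives $\int_\Om\lambda_m(Df_j)\to0$. Hence $\lambda_m(Df_*)=0$ a.e.\ in $\Om$, and $f_*\in\cA_m$.

By \eqref{eq:P}, $\Theta_m$ vanishes on matrices of rank less than $m$. Therefore, along a subsequence, $\Phi_t(Df_j)\to\mathbf 1_{\{|Df_*|>t\}}$ a.e.\ in $\Om$, for all but countably many $t$. Dominated convergence in \eqref{eq:law} proves iv) for these $t$, and right continuity proves it for all $t$. In particular, $|Df_*|>1$ a.e.\ in $\Om$. The equalities $\lambda_1=\dots=\lambda_{m-1}$ of \eqref{eq:top} pass to the limit, which gives iii).\qed

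\section{Proof of Theorem \ref{th:bi}}\label{s:bi}

We use the following approximation result (\cite[Prop.~2.3]{AFS}, \cite[Prop.~3]{FMO}). Let $\nu$ be a laminate of finite order, with barycentre $A$, supported on positive definite symmetric matrices. On any bounded open set there is a piecewise affine Lipschitz gradient map that equals $Ax$ on the boundary, is uniformly as close to $Ax$ as we wish, and has derivative a.e.\ as close as we wish to the support of $\nu$.

Let $e=\max\{0,m_1+m_2-n+1\}$ and $n'=n-e$. Then $p_i=m_i+1-e\ge2$ and $p_1+p_2\le n'+1$. Put $k=p_1$ and $l=n'-p_2+1$, so that $2\le k\le l\le n'-1$. Fix $\beta\in(1,2)$ with $\beta^n\le1+\ve$.

\medskip\noindent\emph{The sequence.} We construct admissible maps $f_j$, affine on the pieces of nested countable open partitions of $\Om$ (up to null sets), starting from $f_0=\id$. On each piece, $e$ eigenvalues of $Df_j$ are labelled \emph{passive}. The others, $\mu_{1,j}\ge\dots\ge\mu_{n',j}$, are \emph{active}. Set
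\[
b_j=\beta\max_{i\le j}\mu_{k,i},\qquad a_j=\beta^{-1}\min_{i\le j}\mu_{l,i},\qquad b_{-1}=\beta,\qquad a_{-1}=\beta^{-1}.
\]
We maintain the open conditions
\begin{equation}\label{eq:inv}
a_{j-1}I<Df_j<b_{j-1}I,\qquad \mu_{k-1,j}>\tfrac12,\qquad \mu_{l+1,j}<2,\qquad \text{passive eigenvalues in }(\tfrac12,2).
\end{equation}

On a piece where $Df_j=A$, choose
\[
\max\{\lambda_1(A),\beta^{-1/2}b_j\}<b<b_j,\qquad a_j<a<\min\{\lambda_n(A),\beta^{1/2}a_j\}.
\]
In an eigenbasis of $A$, split each of $\mu_{k,j},\dots,\mu_{l,j}$ in turn into the two values $a$ and $b$. These are rank-one splittings, so they give a laminate of finite order with barycentre $A$. The other eigenvalues are untouched, so every atom $B$ satisfies \eqref{eq:inv} with $j+1$ in place of $j$. Since $b\ge\beta^{1/2}\mu_{k,j}$ and $a\le\beta^{-1/2}\mu_{l,j}$, every atom also satisfies
\begin{equation}\label{eq:jump}
|B-A|\ge(1-\beta^{-1/2})\,\mu_{k,j},\qquad |B^{-1}-A^{-1}|\ge(1-\beta^{-1/2})/\mu_{l,j}.
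\end{equation}
Define $f_{j+1}$ on the piece by the approximation result. Take $Df_{j+1}$ so close to the atoms that \eqref{eq:inv} persists, with the labels inherited from the nearby atom, and that \eqref{eq:jump} persists with half the constant.

We have $\beta^{-j-1}\le a_j<b_j\le\beta^{j+1}$. So the perturbations are uniformly Lipschitz and vanish on the boundaries of their pieces, and $f_{j+1}$ is admissible with constant $\beta^{j+1}$. Lemma \ref{l:limit} applies and gives a limit $f$.

\medskip\noindent\emph{Distribution functions.} Fix $t>1$. Call a piece of generation $i$ \emph{stopped} if $i$ is the first index for which $\mu_{k,i}>t/\beta$ on it. Let $\hat f_j$ be the admissible map obtained like $f_j$, but omitting all changes inside stopped pieces. By \eqref{eq:inv}, $0\le D\hat f_j\le tI$. Thus $\Theta_k(D\hat f_j/t)\ge0$ a.e., and $\Theta_k(D\hat f_j/t)\ge\beta^{-k}$ on the union $S_j$ of the stopped pieces of generation at most $j$. Since $\Theta_k$ is a null Lagrangian,
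\[
\beta^{-k}|S_j|\le\int_\Om\Theta_k(D\hat f_j/t)=G_k(t)|\Om| .
\]
Outside $S_j$ we have $Df_j=D\hat f_j$ a.e. Hence $|\Om\cap\{|Df_j|>t\}|\le(1+\ve)G_{p_1}(t)|\Om|$. For $t\le1$ this bound is trivial.

The $p_2$-th largest active eigenvalue of $(Df_j)^{-1}$ is $1/\mu_{l,j}$. Stopping instead when $1/\mu_{l,i}>t/\beta$, and integrating $\Theta_{p_2}(D\hat f_j^{-1}/t)$, we obtain the corresponding bound for $Df_j^{-1}$.

\medskip\noindent\emph{The limit.} Both sequences of derivatives are bounded in $L^{3/2}(\Om)$. So they converge in $L^1(\Om)$, and the two bounds pass to $f$ and $f^{-1}$. By \eqref{eq:jump}, $\mu_{k,j}\to0$ in $L^1(\Om)$. By \eqref{eq:inv}, $k-1+e$ eigenvalues stay above $1/2$. Therefore $\rank Df=k-1+e=m_1$ a.e.\ in $\Om$. In the same way $(1/\mu_{l,j})\circ f_j^{-1}\to0$ in $L^1(\Om)$, and $\rank Df^{-1}=p_2-1+e=m_2$ a.e.\ in $\Om$.\qed

\section{Sharpness of the result}\label{s:sharp}

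Let $d=m-1$. We work with the null Lagrangians
\[
R(A)=\sum_{k<d}(d-k)P_k(A),\qquad g(B)=\det B\;R(B^{-1})=\sum_{k<d}(d-k)\,\sigma_{n-k}(B-I),
\]
and we also regard $g$ as a polynomial in the eigenvalues $b_1,\dots,b_n$ of $B$. We need the following result.

\begin{thm}[{Lin \cite[Theorems 1.1 and 1.2]{Li}}]\label{th:lin}
Let $\psi$ be a symmetric polynomial on $\R^n$, affine in each variable, in which $b_1\cdots b_n$ has a positive coefficient. Let $\pi(s)=\psi(s,\dots,s)$. Suppose that each of $\pi,\pi',\dots,\pi^{(n-1)}$ has a real root, and that their largest real roots satisfy $s_0>s_1\ge\dots\ge s_{n-1}$. Then the component of $\{\psi>0\}$ containing the points $(s,\dots,s)$, $s>s_0$, is convex.
\end{thm}

\begin{lem}\label{l:K}
Let $s>1$ and $0<\kappa<g(sI)$. There is a closed convex set $\cK$ of symmetric matrices such that $sI\in\cK$, $\cK+\Gamma_+\subset\cK$, $\cK\subset\{B\ge I/d\}$, and $g=\kappa$ on $\partial\cK$.
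\end{lem}

\begin{proof}
Let $\pi_j(\tau)=\sum_{k<d}(d-k)\binom jk(\tau-1)^{j-k}$. Then $\pi_n(\tau)=g(\tau I)$ and $\pi_j'=j\pi_{j-1}$. For $j\ge d$, the polynomial $\pi_j$ vanishes at $1$ and is positive on $(1,\infty)$. For $1\le j\le d$, it equals $\tau^{j-1}(d\tau-j)$. So the largest root of $\pi_j$ is $\min\{1,j/d\}$, while that of $\pi_n-\kappa$ lies in $(1,s)$. By Theorem \ref{th:lin}, the component $K$ of $\{g>\kappa\}\subset\R^n$ containing $(s,\dots,s)$ is convex. It is also invariant under permutations.

As $g$ is nondecreasing in each variable on $[1,\infty)^n$, we have $[s,\infty)^n\subset K$. By convexity, $\overline K+[0,\infty)^n\subset\overline K$. For $b\in\overline K$, the polynomial $\tau\mapsto g(b_1,b_2+\tau,\dots,b_n+\tau)$ is therefore positive for $\tau\ge0$. Its coefficient of $\tau^{n-1}$ is $db_1-1$, so $b_1\ge1/d$.

Let $\cK$ consist of the symmetric matrices whose vector of eigenvalues lies in $\overline K$. It is convex by Davis's theorem \cite{Da}. It is stable under addition of $\Gamma_+$ by the monotonicity of eigenvalues. If $B\in\cK$ and $g(B)\ne\kappa$, then its vector of eigenvalues lies in the open set $K$, so $B$ is an interior point.
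\end{proof}

Define on $\Gamma_+$ the bounded, upper semicontinuous function
\[
H(A)=R(A)_+\,\mathbf 1_{\{|A|\le d\}} .
\]
The next proof uses an envelope and a translation argument of the kind familiar from pluripotential theory \cite{BT}.

\begin{prop}\label{p:qc}
Let $t>1$. Let $u\in C^\infty(\R^n)$ satisfy $D^2u>0$, and $u=|x|^2/2$ outside a compact set. Then
\[
\int_{\R^n}\big(H(D^2u/t)-R(I/t)\big)\,dx\ge0 .
\]
\end{prop}

\begin{proof}
Let $w$ be the Legendre transform of $u/t$. It is smooth, it equals $t|y|^2/2$ outside a compact set, and $0<D^2w\le CI$. Fix $s\in(1,t)$, and let $\kappa$ and $\cK$ be as in Lemma \ref{l:K}.

Since $\cK+\Gamma_+\subset\cK\subset\Gamma_+$, the set $\cK$ is an intersection of half-spaces $\{\tr(MB)\ge\alpha\}$ with $M>0$. Indeed, a separating matrix $M$ must be positive semidefinite, and a small multiple of $I$ can be added to it. Let $\cS$ be the family of convex functions $\varphi\le w$ that satisfy $\tr(MD^2\varphi)\ge\alpha$, in the sense of distributions, for all these half-spaces. Each such condition says that $\varphi$ minus a quadratic polynomial is subharmonic in suitable linear coordinates. So the conditions are local, and are preserved by maxima and by locally uniform limits.

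If $|y_0|$ is larger than a constant independent of $\kappa$, the function
\[
\frac t2|y|^2-\frac{t-s}2|y-y_0|^2
\]
belongs to $\cS$ and equals $w$ at $y_0$. Hence $v=\sup\cS$ belongs to $\cS$, and $v=w$ outside a compact set independent of $\kappa$. For every $\xi\in\R^n$, the function $\frac12\big(v(\cdot+\xi)+v(\cdot-\xi)\big)-\frac C2|\xi|^2$ belongs to $\cS$, so it is at most $v$. Thus the convex function $v$ is also semiconcave. It follows that $v\in C^{1,1}$ and $D^2v\in\cK$ a.e.

Let $v$ be twice differentiable at a point $y_0$ with $v(y_0)<w(y_0)$, and suppose that $D^2v(y_0)$ is interior to $\cK$. Let $v_2$ be the Taylor polynomial of $v$ of order two at $y_0$, and put
\[
\varphi=v_2+\gamma\big(r^2/2-|y-y_0|^2\big).
\]
For small $\gamma>0$ we have $D^2\varphi\in\cK$. For small $r$, we have $\varphi<w$ in $B(y_0,r)$ and $\varphi<v$ near $\partial B(y_0,r)$. Replacing $v$ by $\max\{v,\varphi\}$ in this ball gives an element of $\cS$ that exceeds $v$ at $y_0$, a contradiction.

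So $g(D^2v)=\kappa$ a.e.\ on $\{v<w\}$, while $D^2w=D^2v\in\cK$ a.e.\ on $\{v=w\}$. Since $g$ is a null Lagrangian, on a large ball $\mathcal B$ centred at the origin we get
\[
g(tI)|\mathcal B|=\int_{\mathcal B}g(D^2v)\le\kappa|\mathcal B|+\int_{\mathcal B}g(D^2w)_+\,\mathbf 1_{\{D^2w\ge I/d\}}\,dy .
\]
Let $\kappa\to0$ and substitute $y=\nabla u(x)/t$. Then $D^2w(y)=(D^2u(x)/t)^{-1}$ and $g(D^2w)\,dy=R(D^2u/t)\,dx$, so
\[
R(I/t)\,|t\mathcal B|\le\int_{t\mathcal B}H(D^2u/t)\,dx .
\]
Outside $t\mathcal B$ we have $H(D^2u/t)=H(I/t)=R(I/t)$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Let $f=\nabla u\in\cA_m$. The first inequality in \eqref{eq:main} holds because $\dv f\le d\,|Df|$ a.e.\ in $\Om$.

For the second, let $t>1$. Up to additive constants, the functions $(1-r)\,u*\eta_r+r|x|^2/2$, $0<r<1$, satisfy the hypotheses of Proposition \ref{p:qc} with a common compact set. Their Hessians converge to $Df$ a.e.\ as $r\to0$. Since $H$ is bounded and upper semicontinuous, and $Df=I$ a.e.\ outside $\Om$, Fatou's lemma gives
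\[
\int_\Om H(Df/t)\ge R(I/t)\,|\Om| .
\]
If $\rank A\le d$, then \eqref{eq:P} shows that $R(A)=d-\tr A$, so $H(A)\le(d-\tr A)_+$. Using $\int_\Om\dv f=n|\Om|$ and \eqref{eq:P} once more, we find
\[
\frac1{|\Om|}\int_\Om\Big(\frac{\dv f}t-d\Big)_+\ \ge\ \frac nt-d+R(I/t)=\Psi(1/t),
\]
where $\Psi(s)=\sum_{k>d}(k-d)P_k(sI)$. Differentiating the binomial probabilities gives $s\Psi'(s)=\sum_{k>d}kP_k(sI)$. Thus $t\Psi(1/t)$ has derivative $-d\,G_m(t)$. It vanishes at infinity because $m\ge2$, so it equals $d\int_t^\infty G_m$. This proves \eqref{eq:main} for $t>1$.

Letting $t\to1$ in the last identity gives $\int_1^\infty G_m=n/d-1$. So for $t\le1$ the right-hand side of \eqref{eq:main} is $|\Om|(n/d-t)$, and the inequality follows from $\int_\Om\dv f=n|\Om|$.

For $f_*$, equality holds throughout \eqref{eq:main} by iii) and iv) of Theorem \ref{th:exact}. A nondecreasing convex function on $[0,\infty)$ is a constant plus a positive superposition of the functions $(\,\cdot-t)_+$, which proves the claim about $\phi$. Inequality \eqref{eq:main} also says that $|Df|$ dominates $|Df_*|$ on $\Om$ in the Hardy--Littlewood--P\'olya order. This proves the claim about norms \cite[Ch.~2, \S4]{BS}.

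The second formula in \eqref{eq:constants} is the moment of order $-p$ of the Beta$(m,n-m+1)$ law. For the first, $f_*$ gives the value $\binom nm|\Om|$. Conversely, if $|\Om\cap\{|Df|>s\}|\le Cs^{-m}$ for all large $s$, then \eqref{eq:main} yields
\[
\frac{C\,t^{1-m}}{m-1}\ge|\Om|\int_t^\infty G_m
\]
for large $t$. Letting $t\to\infty$, we conclude that $C\ge\binom nm|\Om|$.
\end{proof}

\end{document}
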